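\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{\mathbb A}\newcommand\bC{\mathbb C}
\newcommand\bG{\mathbb G}\newcommand\bP{\mathbb P}
\newcommand\cA{\mathcal A}\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}\newcommand\cV{\mathcal V}
\newcommand\fg{\mathfrak g}\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}\newcommand\fz{\mathfrak z}
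\newcommand\fso{\mathfrak{so}}\newcommand\fsp{\mathfrak{sp}}
\newcommand\Gr{{\rm Gr}}\newcommand\SL{{\rm SL}}\newcommand\SO{{\rm SO}}

\title{Minimal rational curves\\ on log homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the varieties of minimal rational tangents (VMRT) of all
projective log homogeneous varieties. This class contains every smooth
projective toroidal spherical variety, hence every wonderful variety. The
tangent map is always an embedding. The components of the VMRT are
homogeneous, apart from those of some flag varieties attached to short
roots. On a wonderful variety, the families of minimal rational curves are
indexed by the minimal overgroups of the generic stabilizer. This extends
results of Brion, Kim and Perrin on complete symmetric varieties.
\end{abstract}

\section{Introduction}

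Consider a uniruled complex projective manifold $X$ and a general point
$x\in X$. A component $\cK$ of the space of rational curves on $X$ is a
\emph{family of minimal rational curves} when its members through $x$ form
a non-empty projective variety $\cK_x$. Their tangent directions define a
map $\tau_x:\cK_x\dashrightarrow\bP(T_xX)$, whose image has for closure the
\emph{variety of minimal rational tangents} $\cC_x$, or VMRT. After
normalizing $\cK_x$, this map is a finite birational morphism onto $\cC_x$
by \cite{Ke,HM}. It need not be an embedding, see \cite{CD,HK}.

\medskip

The VMRT are known for flag varieties \cite{LM}, for toric manifolds
\cite{CFH} and for wonderful group compactifications \cite{BF}. Brion, Kim
and Perrin \cite{BKP} treated the complete symmetric varieties, that is,
the smooth projective toroidal embeddings of symmetric spaces. They showed
that $\tau_x$ is an embedding, that the components of $\cC_x$ are
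homogeneous, and that an indecomposable wonderful symmetric variety has one
or two families of minimal rational curves. Other compactifications of
symmetric spaces are studied by Hwang and Li \cite{HL}.

In this paper we remove the assumption that the open orbit be symmetric.
Following \cite{Br07}, we call $X$ \emph{log homogeneous} if it carries a
simple normal crossing divisor $\partial X$ such that
$T_X(-\log\partial X)$ is globally generated. Every smooth projective
toroidal spherical variety has this property \cite{BB}. So do all the
varieties treated in \cite{LM,CFH,BF,BKP}, and all wonderful varieties.

Let $X$ be projective and log homogeneous, let $x\in X\setminus\partial X$,
and let $\cK$ be a family of minimal rational curves. Our main results are
the following.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:emb}]
\label{thm:A}
The variety $\cK_x$ is smooth, its members are smooth curves, and
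$\tau_x:\cK_x\to\cC_x$ is an isomorphism. Distinct families have disjoint
VMRT.
\end{theorem}

\begin{theorem}[Subsection \ref{subsec:proofs}]
\label{thm:B}
Inside its linear span, each component of $\cC_x$ is one of the following:
\begin{enumerate}
\item the VMRT of a flag variety of Picard number one;
\item the closed orbit in the projectivized isotropy representation of an
indecomposable non-Hermitian symmetric space;
\item an isomorphic projection from a point of $v_2(\bP^r)$,
$\bP^r\times\bP^r$, $\Gr(2,2r+2)$ with $r\geq2$, or of $E_6/P_1$.
\end{enumerate}
It is a homogeneous variety, unless its curves are the lines of a flag
variety $C_n/P_m$ $(1<m<n)$, $F_4/P_3$ or $F_4/P_4$ contained in
$X\setminus\partial X$.
\end{theorem}

To count the families, let $H$ be a closed subgroup of a connected linear
group $G$. By an \emph{overgroup} we mean a closed connected subgroup of
$G$ containing $H^0$. We call it \emph{minimal} if it is minimal among the
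overgroups different from $H^0$.

\begin{theorem}[Theorem \ref{thm:count}]
\label{thm:C}
Let $G$ be reductive and let $X$ be a wonderful variety with open orbit
$G/H$. The families of minimal rational curves on $X$ are in bijection with
the $H$-conjugacy classes of minimal overgroups.
\end{theorem}

For an indecomposable adjoint symmetric space, the only minimal overgroup
is $G$, except in the Hermitian case, where one finds two opposite
parabolic subgroups. This gives back the count in \cite{BKP}.

\medskip

As in \cite{BF,BKP}, we start from the curves stable under a Borel subgroup
of the stabilizer of $x$. The restricted root system is no longer
available, and two observations take its place. First, the curves meeting
$\partial X$ at a single point form a smooth complete intersection in
$\cK_x$. Second, these curves lie in the orbit of an overgroup, and
sphericity provides that orbit with extra automorphisms, which force the
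overgroup to be minimal. The three types of minimal overgroups that appear
are close to the types of minimal inclusions of Bravi and Luna \cite{BL}.
For one type we rely on the description of wonderful symmetric varieties in
\cite{BKP}. We also find one case to be added to the list given there for
non-wonderful varieties (Example \ref{ex:quadric}).

We do not know whether Theorem \ref{thm:A} holds for all smooth projective
spherical varieties. Theorem \ref{thm:B} does not: a smooth hyperplane
section of $\Gr(2,5)$ is spherical, and its VMRT is a cubic surface scroll.
Beyond the log homogeneous case, we only obtain a bound on the number of
families (Corollary \ref{cor:bound}).

\section{Rational curves and log homogeneous varieties}

This section fixes notation, attaches a fibration to each overgroup, and
locates the curves that are stable under a Borel subgroup.

By \cite[Sections 2.4 and 3.2]{Br07}, the fibers of the Albanese map of $X$
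are log homogeneous under a connected linear group, and spherical under any
Levi subgroup of it. Since rational curves lie in these fibers, we assume
from now on that \emph{$T_X(-\log\partial X)$ is generated by the Lie
algebra $\fg$ of a connected linear group $G$}. Thus $X$ is spherical under
a Levi subgroup of $G$, and $X^0=X\setminus\partial X$ is an orbit
$G\cdot x=G/H$.

A subscript $u$ denotes the unipotent radical. We choose a Levi
decomposition $H^0=KH_u$ and a Borel subgroup $B_H=T_HU_H$ of $H^0$ with
$T_H\subset K$. We put $B_K=B_H\cap K$, $U_K=U_H\cap K$ and $N=N_G(H^0)$.
The kernel of $\fg\otimes\cO_X\to T_X(-\log\partial X)$ defines a morphism
\[ \gamma:X\longrightarrow\Gr(\fg),\qquad
\gamma(y)=\fg_y\ \text{ for } y\in X^0. \]

\subsection{Minimal components}

For a family $\cK$ of minimal rational curves, consider the fiber over $x$
of its universal family. A connected component $\cM$ of this fiber will be
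called a \emph{minimal component}. It parametrizes morphisms
$\phi:\bP^1\to X$ with $\phi(0)=x$, birational onto their image $C$, up to
reparametrization. These morphisms are free. So $\cM$ is a projective
manifold of dimension $-K_X\cdot C-2$, and $H$ permutes transitively the
minimal components of $\cK$ (see \cite[Section 2.2]{BKP}).

By \cite[Theorems 3.3 and 3.4]{Ke} and \cite[Theorem 1]{HM}, each $\phi$ is
an immersion at $0$, and the tangent map $\tau:\cM\to\bP(\fg/\fh)$ is
finite and birational onto its image. Degrees on $\cM$ are computed with
the ample bundle $\cO_\cM(1)=\tau^*\cO(1)$. Irreducible varieties of degree
at most $2$ are normal, whence:

\begin{lemma}\label{lem:deg}
If $\deg\cM\leq2$, then $\tau$ is an isomorphism onto a linear space or a
smooth quadric.
\end{lemma}

We call $\cM$ \emph{central} if its curves are contracted by $\gamma$. They
then lie in $\overline{N^0\cdot x}$. This is a component of a general fiber
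of $\gamma$, and is a toric manifold by Lemma \ref{lem:over}(1) below.

\subsection{Overgroups}

We use two classical facts, see \cite{BP,Kn}. A spherical variety has
finitely many Borel orbits. The equivariant automorphism group of a
spherical homogeneous space is diagonalizable, and its neutral component
acts on every normal embedding.

For $H^0\subset I\subset H$, let $X_I$ be the normalization of $X$ in the
function field of $G/I$. Its base point is again denoted by $x$.

\begin{lemma}\label{lem:over}
Let $G'$ be an overgroup and put $G''=N_G(G')^0$.
\begin{enumerate}
\item The group $N_G(G')/G'$ is diagonalizable. In particular, $G''/G'$ is
a torus and $G''_u=G'_u$.
\item The variety $G'/H^0$ is spherical under any Levi subgroup $L$ of $G'$.
\item If $I$ normalizes $G'$, then $g\cdot x\mapsto g\cdot\fg'$ extends to
a morphism $X_I\to\Gr(\fg)$. The connected component of $x$ in its fiber is
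$\overline{G''\cdot x}$, and is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This group acts faithfully on the spherical variety $G/G'$ by
equivariant automorphisms.

(2) Choose a parabolic subgroup $Q\supset G'$ of $G$ with
$G'_u\subset Q_u$, and a Levi subgroup $M\supset L$ of $Q$. Let $R$ be the
unipotent radical opposite to $Q$ in a Levi subgroup of $G$ containing $M$.
Then $R\times Q/H^0$ is open in $G/H^0$, so $Q/H^0$ is $M$-spherical. Hence
a Borel subgroup $B_M$ has finitely many orbits in the subvariety
$MG'/H^0\simeq M\times^L(G'/H^0)$. So the solvable group $B_M\cap L$ has
finitely many orbits in $G'/H^0$.

(3) Let $\Gamma\subset X_I\times\Gr(\fg)$ be the closure of the graph. It
has finitely many $G$-orbits, by sphericity. If $(y,\fs)\in\Gamma$, then
$\fs$ is a subalgebra containing $\gamma(y)$.

Assume that $y$ is fixed by a Borel subgroup $B$ of $G$. Then $B_u$ acts
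trivially on the normal line to each boundary component at the image of $y$
in $X$. So $\gamma(y)$, and hence $\fs$, contains the Lie algebra of $B_u$.
Modulo $\fg_u$, such a subalgebra lies between a parabolic subalgebra and
its derived algebra, so it is normalized by $B$. Thus $B$ acts trivially on
the fiber $\Gamma_y$, and so does the parabolic subgroup $G_y$. As $G_y$
has finitely many orbits in $\Gamma_y$, this fiber is finite.

By Borel's fixed point theorem, $\Gamma\to X_I$ is therefore finite, hence
an isomorphism. The last assertion holds because the morphism is a
homogeneous fibration over $G\cdot\fg'$.
\end{proof}

\subsection{Curves stable under a Borel subgroup}

\begin{lemma}\label{lem:normal}
The connected component of $x$ in the fixed locus $(G/H^0)^{U_H}$ is
contained in $N_G(H_u)^0/H^0$.
\end{lemma}

\begin{proof}
The maximal unipotent subgroups of $H^0$ are conjugate, so the fixed locus
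is $N_G(U_H)\cdot x$. We must show that a $T_H$-eigenvector $\xi\in\fg$
which normalizes $\fu_H$ also normalizes $\fh_u$.

Write $\fg=\fk\oplus\fh_u\oplus\mathfrak c$ as a $K$-module. The component
of $\xi$ in $\fk$ normalizes $\fu_K$, and its component in $\mathfrak c$ is
killed by $\fu_K$. Subtracting an element of the Lie algebra of $B_H$, we
may assume that $\xi$ is a highest weight vector in $\mathfrak c$.

Let $\kappa$ be the trace form of a faithful representation of $G$. Then
$\fh_u=\fh\cap\fk^\perp$. For $u\in\fh_u$ and $k\in\fk$, we have
$[u,\xi]\in\fu_H$ and $\kappa([u,\xi],k)=\kappa(u,[\xi,k])$. So it suffices
to check that $[\xi,\fk]\subset\fh_u^\perp$. If $\xi$ has weight zero, then
$[\xi,\fk]=0$. Otherwise, take $k$ in the Lie algebra of $T_H$, which is
orthogonal to $\fu_H$. This shows that $\xi$ lies in the $K$-module
$\fh_u^\perp$.
\end{proof}

\begin{lemma}\label{lem:borel}
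If $\cM$ is not central and $\phi\in\cM$ is fixed by $B_H$, then
$\phi^{-1}(\partial X)$ has at most one point.
\end{lemma}

\begin{proof}
Otherwise $B_H$ fixes three points of $\bP^1$, so it fixes $C$ pointwise.
By Lemma \ref{lem:normal}, the curve $C\cap X^0$ lies in
$N_G(H_u)^0\cdot x$. This orbit is affine since $H/H_u$ is reductive. The
complete orbits $H^0\cdot y$, for $y\in C\cap X^0$, are then points. So
$\gamma$ contracts $C$, a contradiction.
\end{proof}

\section{Curves meeting the boundary at one point}

Throughout this section, $\cM$ is a non-central minimal component. Let
$X_i$ be the components of $\partial X$, and put $k_i=X_i\cdot C$ and
$k=\sum k_i$. For $k\geq1$, we study the locus $\cM^\infty\subset\cM$ where
$\phi^{-1}(\partial X)$ is a single point. It contains all the $B_H$-fixed
points, by Lemma \ref{lem:borel}.

\subsection{A complete intersection}

\begin{proposition}\label{prop:ci}
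Assume that $k\geq1$, and let $d$ be the Pl\"ucker degree of
$\gamma\circ\phi$.
\begin{enumerate}
\item The locus $\cM^\infty$ is smooth of pure dimension $d-1$. It is the
transverse intersection of $k-1$ invariant sections (under $H^0$) of
positive powers of $\cO_\cM(1)$. It is connected if $d\geq2$.
\item We have $\deg\cM^\infty=\big(\prod_ik_i!\big)\deg\cM$.
\item Let $\cA$ be the component of $\cM^\infty$ containing $\phi$. For
every $y\in C\cap X^0$, the image of $\fg_y$ in $\fg/\fh$ lies in the
linear span of $\tau(\cA)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat\cM$ be the space of parametrized curves $t\mapsto\phi(t)$ of
$\cM$, and put $z=1/t$. The divisor $\phi^*X_i$ is given by a monic
polynomial in $z$ of degree $k_i$. The coefficients of these polynomials
define a morphism $P:\widehat\cM\to\bA^k$.

The bundle $E=\phi^*T_X(-\log\partial X)$ is globally generated of degree
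$d$, and we have an exact sequence
\[ 0\longrightarrow E\longrightarrow\phi^*T_X\longrightarrow
\textstyle\bigoplus_i\phi^*\cO_{X_i}(X_i)\longrightarrow0. \]
After twisting by $\cO(-1)$, the right-hand map induces $dP_\phi$ on global
sections. Since $H^1(E(-1))=0$, the morphism $P$ is smooth. The tangent
space to its fiber is $H^0(E(-1))$.

Use the translations of $z$ to make the sum of all $k$ roots vanish. This
leaves a $\bG_m$-bundle over $\cM$, which $\phi\mapsto\phi'(0)$ identifies
with $\cO_\cM(-1)$ minus its zero section. The coefficient of $z^{k_i-j}$
becomes a section of $\cO_\cM(j)$. These sections are subject to one linear
relation, in degree $1$, and they cut out $\cM^\infty$ transversely. As
$\dim\cM=d+k-2$, this gives (1) and (2). Recall here that a complete
intersection of ample divisors is connected if its dimension is positive.

For (3), let $E^+\subset E$ be the ample part. On $P^{-1}(0)$, the
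differential of $\phi\mapsto\phi'(0)$ has as its image the fiber of $E^+$
at $0$. So this fiber lies in the span of $\tau(\cA)$. An element of
$\fg_y$ gives a section of $E$ having a zero. Since $E/E^+$ is trivial, it
is a section of $E^+$.
\end{proof}

\subsection{Families contained in an orbit}

\begin{lemma}\label{lem:confine}
Consider one of the following situations:
\begin{enumerate}
\item[\rm(a)] $\cN=\cM$, and $I$ is the stabilizer of $\cM$ in $H$;
\item[\rm(b)] $\cN$ is a component of $\cM^\infty$ (or $\cN=\cM$ if $k=0$),
and $I=H^0$.
\end{enumerate}
Then $\cN$ lifts to a family of curves through $x$ in $X_I$.

Let $G'$ be an overgroup normalized by $I$ such that
$\overline{G'\cdot x}\subset X_I$ contains one of these curves. Then all of
them lie in $F=\overline{G''\cdot x}$, and even in $\overline{G'\cdot x}$
in case {\rm(b)}. A connected algebraic group which acts on $F$, fixes $x$
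and preserves $G''\cdot x$, also acts on $\cN$.
\end{lemma}

\begin{proof}
In case (a), the part of the universal family of $\cK$ lying over $X^0$ is
$G\times^I\cM$, which maps to $G/I$. In case (b), the part of the universal
family of $\cN$ lying over $X^0$ is a bundle with fiber $\bA^1$ or $\bP^1$,
having a section contracted to $x$. So it lifts to the covering $G/H^0$. In
both cases the lift extends to the complete curves by normality, as
$X_I\to X$ is finite.

The morphism of Lemma \ref{lem:over}(3) contracts one curve, hence all of
them. So they lie in $F$. In case (b), they have constant image in the
torus $G''/G'$. Finally, a group as in the statement deforms the curves,
keeping $x$ and the number of boundary points. Since $\cN$ is a compact
component of the space of such curves, it is preserved.
\end{proof}

\subsection{The associated overgroup}

\begin{definition}
An overgroup $G'$ is said to be of
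\begin{enumerate}
\item \emph{flag type} if $G'/H^0$ is a flag variety of Picard number one;
\item \emph{vector type} if $G'=KG'_u$, the group $H_u$ is normal in $G'$,
and $V=G'_u/H_u$ is commutative and is a simple spherical $K$-module;
\item \emph{reductive type} if $G'=LH_u$ with $L\supset K$ reductive and
$G'_u=H_u$, where $L/K$ is, up to isogeny and to the kernel of the action,
an indecomposable non-Hermitian symmetric space, $G_2/\SL_3$ or
$\SO_7/G_2$.
\end{enumerate}
\end{definition}

In each case $\fh$ is a maximal subalgebra of $\fg'$, so that $G'$ is
minimal. For $L\supset K$ reductive, we write $\fl=\fk\oplus\fm$ as a
$K$-module.

Fix a component $\cA$ of $\cM^\infty$, and view its members as maps
$\bA^1\to G/H^0$. Let $G'$ be the smallest overgroup such that $G'/H^0$
contains their images. By Lemma \ref{lem:confine},
\begin{equation}\label{eq:min}
\text{no member of $\cA$ lies in $G_1/H^0$ for an overgroup
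$G_1\subsetneq G'$.}
\end{equation}

\begin{proposition}\label{prop:type}
One of the following holds.
\begin{enumerate}
\item $G'$ is of vector type, and $\cA$ consists of the lines through $0$
in $V$ whose direction lies in the closed $K$-orbit of $\bP(V)$.
\item $G'$ is of reductive type, and every $B_H$-fixed member of $\cA$ has
the form $t\mapsto\exp(te)\cdot x$ for a highest weight vector $e\in\fm$.
\end{enumerate}
\end{proposition}

\begin{proof}
A $B_H$-fixed member of $\cA$ is fixed pointwise by $U_H$, because $U_H$
fixes $0$ and $\infty$. By Lemma \ref{lem:normal} and \eqref{eq:min}, the
group $H_u$ is normal in $G'$. Choose Levi subgroups $L\supset K$ of $G'$
and $L''\supset L$ of $G''$, and let $V$ be the Lie algebra of $G'_u/H_u$.
The exponential map gives
\[ G'/H^0\simeq L\times^KV\ \subset\ L''\times^KV\simeq G''/H^0. \]
By Lemma \ref{lem:over}, the closure $F$ of $G''/H^0$ is a normal
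$L''$-spherical variety. So every connected group of $L''$-automorphisms of
$L''\times^KV$ acts on $F$. In particular, the dilations of the summands of
any $K$-stable decomposition of $V$ act on $F$, and hence on $\cA$.

\medskip
\noindent\emph{Step 1: the case $V\neq0$.}
Decompose $V$ into simple $K$-modules, compatibly with $V'=[V,V]$. Take
$\phi\in\cA$ fixed by $B_K$ and by all the corresponding dilations. If
these acted trivially on the curve, it would lie in $L/K$, against
\eqref{eq:min}. So $\phi(t)=\exp(te)\cdot x$, where $e$ is a highest weight
vector of a summand $V_1$. By \eqref{eq:min}, we have $L=K$, and $V_1$
generates the Lie algebra $V$. Thus $V=V_1\oplus V'$.

Let $\delta_s$ be the dilation of $V'$ by $s$. If $\tau(\cA)$ were not
contained in $\bP(V_1)$, a limit under $\delta_s$ would give a member of
$\cA$ in $\exp(V')$, against \eqref{eq:min}. So $\tau(\cA)$ spans $V_1$.
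For $w\in V_1$, the one-parameter group
$\exp(-w)\circ\delta_s\circ\exp(w)$ fixes $x$. It therefore acts on $\cA$
and preserves $V_1\subset T_xF$. By the Campbell--Hausdorff formula, its
differential at $x$ sends $v\in V_1$ to
\[ v+\tfrac{s-1}2\,[w,v]\quad\text{modulo }[V,V']. \]
Hence $V'=[V,V']$, and $V'=0$ by nilpotency. With Lemma \ref{lem:over}(2),
this shows that $G'$ is of vector type.

Modulo $\fh_u$, the subspace $\gamma(\phi(t))$ is the graph of
$t\,{\rm ad}(e):\fk\to V$. So $d=\dim[\fk,e]$, and
$\dim\cA=\dim K\cdot[e]$ by Proposition \ref{prop:ci}. Thus $\cA$ is the
closed orbit $K\cdot\phi$, and (1) holds.

\medskip
\noindent\emph{Step 2: the case $V=0$; reduction to a list.}
Now $G'/H^0=L/K$ is spherical. We divide $L$ by the connected kernel of its
action. Let $\eta$ be a cocharacter of $L$ centralizing $K$. It acts on
$L''/K$ by conjugation, hence on $F$ and on $\cA$. Take a fixed curve.
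After replacing $\eta$ by its inverse if necessary, all points of this
curve in $L/K$ have a limit in $L/K$ under $\eta$. The locus of such points
is smooth, and its component through $x$ is $P(\eta)/K$, where $P(\eta)$ is
the parabolic subgroup attached to $\eta$. By \eqref{eq:min}, $\eta$ is
central in $L$. Moreover $L=[L,L]K$, as $\bA^1$ has constant image in a
torus. It follows that $\fl$ and $\fk$ are semisimple, and that the
centralizer of $\fk$ in $\fl$ is zero.

By the classification of reductive spherical subgroups \cite{Kr,Br87,Mi},
the pair $(\fl,\fk)$ is then a direct sum of pairs occurring in the
definition of reductive type, and of pairs from the following table. Here
$W$ is the standard module of $\fsp_2$ or $\fsp_4$, and $a,b,c\geq0$.
\[\small
\begin{array}{c|l|l|l}
 &\fl&\fk&\fm\\ \hline
1&\fso_9&\mathfrak{spin}_7&\bC^8+\bC^7\\
2&\fso_8&G_2&\bC^7+\bC^7\\
3&\fso_{n+1}+\fso_n&\fso_n\ (n\geq3)&\bC^n+\Lambda^2\bC^n\\
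4&\fsp_{2a+2}+\fsp_{2b+2}&\fsp_{2a}+\fsp_{2b}+\fsp_2&
 (\bC^{2a}+\bC^{2b})\otimes W+S^2W\\
5&\fsp_{2a+4}+\fsp_4&\fsp_{2a}+\fsp_4&\bC^{2a}\otimes W+S^2W\\
6&\fsp_{2a+2}+\fsp_{2b+2}&\fsp_{2a}+\fsp_{2b}&
 (\bC^{2a}+\bC^{2b}+\bC^{2c})\otimes W\\
 &\quad+\,\fsp_{2c+2}&\quad+\,\fsp_{2c}+\fsp_2&\quad+\,S^2W+S^2W\\
7&\fsp_{2a+2}+\fsp_4&\fsp_{2a}+\fsp_2&
 \bC^{2a}\otimes W+\bC^{2b}\otimes W'\\
 &\quad+\,\fsp_{2b+2}&\quad+\,\fsp'_2+\fsp_{2b}&
 \quad+\,W\otimes W'+S^2W+S^2W'
\end{array}
\]
We exclude $a=b=0$ in line 4, which is a symmetric pair.

A $B_K$-fixed member of $\cA$ can be written near $0$ as
$\exp(\sum_{j\geq1}t^je_j)\cdot x$, where $e_j\in\fm$ is $U_K$-invariant of
weight $j\lambda$ for some $\lambda\neq0$. No two distinct highest weights
of $\fm$ are proportional. So this curve is $\exp(te)\cdot x$, with
$e=e_1$. By \eqref{eq:min}, the algebra $\fl$ is generated by $\fk$ and
$e$; in particular the pair is indecomposable. Borel's fixed point theorem
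and \eqref{eq:min} also give
\begin{equation}\label{eq:avoid}
\tau(\cA)\cap\bP(\fm'')=\emptyset\ \text{ whenever $\fk\oplus\fm''$ is a
proper subalgebra, $\fm''\subset\fm$.}
\end{equation}

\medskip
\noindent\emph{Step 3: the pairs of the table do not occur.}
Let $\Sigma\subset\fm$ be the span of $\tau(\cA)$. It is a $K$-submodule.
By Proposition \ref{prop:ci}(3), $\fk+\Sigma$ contains
${\rm Ad}(\exp te)\fk$ for all $t$. Hence
\begin{equation}\label{eq:bracket}
[e,[e,\fk]]\subset\fk+\Sigma.
\end{equation}
Since $\fk$ and $e$ generate $\fl$, only the following cases are possible.
(Lines 6 and 7 require all their parameters to vanish, and then coincide
with line 3 for $n=3$ and $n=4$.)

\smallskip
(i) \emph{Line 1; line 3 with $n\geq4$; line 4 with $b=0$; line 5 with
$a\geq1$.} Write $\fm=\fm'\oplus\fm''$ in the order of the table. Then
$\fk\oplus\fm''$ is a symmetric subalgebra, and $e\in\fm'$. The space
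$[e,[e,\fk]]$ lies in $\fk\oplus\fm''$, and we check that it does not lie
in $\fk$.
\begin{itemize}
\item In line 1 it is $e\wedge e^\perp$. Its $K$-translates span $\fso_8$,
as $K$ is transitive on the isotropic lines of $\bC^8$.
\item In line 3 it is $e\wedge e^\perp\subset\fso_n\oplus0$.
\item In lines 4 and 5 we have $e=u\otimes w$, and it contains
$w^2\in\fsp(W)\oplus0$.
\end{itemize}
By \eqref{eq:bracket}, $\Sigma$ contains a simple summand of $\fm''$. The
highest weight of this summand lies outside the convex hull of the weights
of $\fm'$. So a suitable cocharacter of $T_H$ takes a general point of
$\tau(\cA)$ to a limit in $\bP(\fm'')$. This contradicts \eqref{eq:avoid}.

\smallskip
(ii) \emph{Line 2; line 3 with $n=3$.} Here $\fm=M\otimes\bC^2$ with
$M=\bC^7$ or $\bC^3$, and $e=w\otimes p$. The bracket induces a $K$-linear
map
\[ \Lambda^2(M\otimes p)\longrightarrow\fl/(\fk+M\otimes p)\simeq M. \]
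It is non-zero, because $\fk$ and $e$ generate $\fl$. So it is a multiple
of the cross product. We have $[\fk,e]=w^\perp\otimes p$ and
$w\times w^\perp\neq0$, so \eqref{eq:bracket} gives $\Sigma=\fm$. Now let a
regular dominant cocharacter act on the irreducible variety $\tau(\cA)$.
The limits of its general points span the line $\bP(w\otimes\bC^2)$, hence
are dense in it. This contradicts \eqref{eq:avoid} for the subalgebra
$\fso_7$, respectively $\fso_3+\fso_3$.
\end{proof}

\section{Minimal rational curves on log homogeneous varieties}

We now recover $\cM$ from the subvariety $\cA$, and prove the first two
theorems of the introduction.

\subsection{Overgroups of reductive type}
\label{subsec:red}

Let $G'=LH_u$ be of reductive type. The closure of $L\cdot\fh$ in
$\Gr(\fg)$ is isomorphic to that of $L\cdot\fk$ in $\Gr(\fl)$. Let $Y$ be
its normalization. In the symmetric case, $Y$ is the wonderful
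compactification of $L/N_L(K)$ by \cite{DP}. For $G_2/\SL_3$ and
$\SO_7/G_2$, it is the unique normal completion of this space, namely
$\bP^6$ or $\bP^7$ with a quadric as boundary. We regard these two cases as
having restricted type $A_1$.

We recall the results of \cite[Section 4]{BKP}; they are evident for the
two additional cases. The variety $Y$ has a unique minimal component $\cL$.
The curves $\exp(te)\cdot x$, for $e$ a highest weight vector, are mapped
birationally to members of $\cL$. The tangent map embeds $\cL$ in
$\bP(\fm)$, and:
\begin{itemize}
\item If the restricted type is not $A$, then $\partial Y\cdot C=1$ and
$\cL$ is the closed $K$-orbit.
\item In type $A_1$, $\partial Y$ is irreducible, $\partial Y\cdot C=2$,
and $\cL=\bP(\fm)$.
\item In type $A_r$ with $r\geq2$, $C$ has degree $1$ on two components of
$\partial Y$ and degree $0$ on the others. Moreover, $\cL$ is one of the
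varieties
\begin{equation}\label{eq:scorza}
v_2(\bP^r),\quad\bP^r\times\bP^r,\quad\Gr(2,2r+2),\quad E_6/P_1
\end{equation}
in $\bP(\fm\oplus\bC)$, projected to $\bP(\fm)$. The closed $K$-orbit is a
divisor in $\cL$.
\end{itemize}
In view of Proposition \ref{prop:ci}(1), $\cL^\infty$ is the closed
$K$-orbit in $\bP(\fm)$, except for $G_2/\SL_3$, where it is a quadric of
dimension $4$. In all cases it is connected, of positive dimension.

\begin{lemma}\label{lem:red}
In case {\rm(2)} of Proposition \ref{prop:type}, composition with $\gamma$
is an isomorphism $\cA\to\cL^\infty$, compatible with the tangent maps.
\end{lemma}

\begin{proof}
The composite $\gamma\circ\phi$ is birational onto its image for the
$B_H$-fixed members of $\cA$. This condition is open and $B_H$-stable, so
it holds on all of $\cA$. We obtain a morphism $\cA\to\cL^\infty$. It is
injective, because two lifts to $G/H^0$ of a map $\bA^1\to G/N$ differ by a
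map to the diagonalizable group $N/H^0$, which is constant. Both sides are
connected projective manifolds of dimension $d-1$, and the lemma follows.
\end{proof}

\subsection{Description of the minimal components}

\begin{theorem}\label{thm:main}
For every minimal component $\cM$, the tangent map is a closed immersion.
If $\cM$ is central, its image is a linear space. Otherwise, $\cM$ contains
curves lying in $\overline{G'\cdot x}$ for a minimal overgroup $G'$, and we
are in one of the following cases, where $k=\partial X\cdot C$.
\begin{enumerate}
\item $G'$ is of flag type, $k=0$, and $\cM$ is the variety of lines
through $x$ in $G'\cdot x$.
\item $G'$ is of vector type. Either $k=1$ and $\tau(\cM)$ is the closed
$K$-orbit in $\bP(V)$, or $k\geq2$ and $\tau(\cM)$ is a linear space or a
smooth quadric.
\item $G'$ is of reductive type. Either $k=1$ and $\tau(\cM)=\cL^\infty$,
or $k=2$ and the restricted type is $A_r$. In the latter case, $\tau(\cM)$
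is a linear space or a smooth quadric if $r=1$, and it is the variety
\eqref{eq:scorza} or its projection $\cL$ if $r\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A central component is a minimal component of a toric manifold, so its VMRT
is linear by \cite{CFH}, and Lemma \ref{lem:deg} applies. Assume now that
$\cM$ is not central.

\medskip
\noindent\emph{The case $k=0$.}
The curves of $\cM$ lift to $G/H^0$ and sweep out an irreducible projective
variety $S/H^0$, where $1\in S=H^0SH^0$. The subvarieties $S^n/H^0$ are
irreducible and projective, and increase with $n$. So $S^n$ is a closed
submonoid for $n\gg0$, hence an overgroup. Then $S^n/H^0$ is a flag
variety, and $B_H$ is a Borel subgroup of $S^n$. A $B_H$-fixed member of
$\cM$ is thus a Schubert curve. It is a line in $G'/H^0$ for some $G'$ of
flag type. By Lemma \ref{lem:confine}, all members of $\cM$ are lines in
$G'/H^0\simeq G'\cdot x$. The lines through $x$ form an irreducible variety
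embedded by the tangent map \cite{LM}. This gives (1).

\medskip
\noindent\emph{The case $k=1$.}
Then $\cM=\cM^\infty$, and we apply Proposition \ref{prop:type} and Lemma
\ref{lem:red}.

\medskip
\noindent\emph{The case where $k\geq2$ and $\cM^\infty$ is finite.}
By Lemma \ref{lem:red}, each $\phi\in\cM^\infty$ has an overgroup of vector
type. So $T_H$ acts on the line $\tau(\phi)$ with a weight $\lambda\neq0$.
By Proposition \ref{prop:ci}(1), all weights of $T_\phi\cM$ are negative
multiples of $\lambda$. Thus $\phi$ is the source or the sink of a general
cocharacter acting on $\cM$. So $\cM^\infty$ has at most two points. Then
$\deg\cM\leq2$ by Proposition \ref{prop:ci}(2), and Lemma \ref{lem:deg}
applies.

\medskip
In the remaining cases, $k\geq2$ and $\cM^\infty=\cA$ is connected. Its
overgroup $G'$ is therefore normalized by the stabilizer $I$ of $\cM$. By
Lemma \ref{lem:confine}, the curves of $\cM$ lie in the normal variety
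$F=\overline{G''\cdot x}\subset X_I$. We have $T_xF=\fg'/\fh\oplus\fz$,
where $\fz\simeq\fg''/\fg'$ is a trivial $K$-module.

\medskip
\noindent\emph{Vector type.}
Choose Levi subgroups $K'\supset K$ of $G''\cap I$ and $L''\supset K'$ of
$G''$. Then $G''\cdot x\simeq L''\times^{K'}V$. As before, the dilations of
$V$ act on $F$ and on $\cM$. Their weights are $1$ on $V$ and $0$ on $\fz$.
A curve with direction in $\bP(V)$ is stable under dilations, since $\tau$
is finite. It is not fixed pointwise, so it lies in $\cM^\infty$. Thus
$\tau^{-1}(\bP(V))=\cA$.

As $\cA\neq\cM$, a general point of $\cM$ is not fixed by the dilations,
and its limit $\phi_0$ at $0$ has a direction $[z]\in\bP(\fz)$. The group
$K\times\bG_m$ fixes $z$. So it fixes $\phi_0$ and acts trivially on that
curve. Taking Taylor coefficients at $x$, we see that $T_{\phi_0}\cM$ is a
subquotient of a sum of copies of $T_xF$. Its part of positive weight is
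non-zero, and hence contains a copy of $V$. So the attracting cell of
$\phi_0$ has dimension at least $\dim V$. This cell is mapped by $\tau$ to
$z+V$ with finite fibers, hence dominantly. It follows that
$\bP(V)\subset\tau(\cM)$, that is, $\cA\simeq\bP(V)$. Now $\deg\cM=1$ by
Proposition \ref{prop:ci}(2).

\medskip
\noindent\emph{Reductive type.}
Here $H_u=G''_u$ acts trivially on $F$, and $\gamma$ induces a morphism
$F\to Y$. Its differential at $x$ is the projection $\fm\oplus\fz\to\fm$.
Looking at $B_H$-fixed points, we see that $\tau(\cM)$ is disjoint from
$\bP(\fz)$. As in Lemma \ref{lem:red}, we get a morphism $\pi:\cM\to\cL$.
It satisfies $\pi^*\cO_\cL(1)=\cO_\cM(1)$, so it is finite. Since
$\cA\simeq\cL^\infty$ and $k\geq2$, the restricted type is $A_r$, $k=2$,
and $\pi$ is onto. Proposition \ref{prop:ci}(2), applied to $X$ and to $Y$,
yields
\[ \Big(\prod_ik_i!\Big)\deg\pi=
\begin{cases}2&\text{if }r=1,\\ 1&\text{if }r\geq2.\end{cases} \]
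If $r=1$, then $\deg\cM=\deg\pi\leq2$, and Lemma \ref{lem:deg} applies. If
$r\geq2$, then $\pi$ is an isomorphism. The map $\tau$ is then given by a
subspace of $H^0(\cL,\cO_\cL(1))=\fm^*\oplus\bC$ containing $\fm^*$. This
proves (3).
\end{proof}

The overgroups found in this proof (from a Schubert curve if $k=0$, and
from the components of $\cM^\infty$ otherwise) will be called
\emph{associated} with $\cM$. An associated overgroup determines $\cM$, by
Theorem \ref{thm:main}(1), Proposition \ref{prop:type}(1) and Lemma
\ref{lem:red}.

\begin{example}\label{ex:quadric}
Quadrics do occur for $k=2$ in case (3). Let $q$ be a non-degenerate
quadratic form on $\bC^n$, with $n\geq4$. Let $X$ be the blow-up of the
quadric $\{q(v)=st\}\subset\bP^{n+1}$ at the two points where $v=0$. This
is an embedding of a symmetric space of $\SO_n\times\bG_m$. It maps to the
wonderful variety $\bP^{n-1}$, so it is toroidal. The lines of the quadric
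through a general point avoid both centers. They form a minimal component
$\cM\simeq Q^{n-2}$, which is a double cover of $\cL=\bP^{n-2}$. This
possibility should be added to \cite[Theorem 5.1(5)(a)]{BKP}. The results
on wonderful varieties that we use are not affected.
\end{example}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\label{subsec:proofs}

\begin{corollary}\label{cor:emb}
Distinct minimal components have disjoint images in $\bP(T_xX)$. Each
member $\phi$ of a minimal component is a closed immersion, and
$\phi^*T_X\simeq\cO(2)\oplus\cO(1)^p\oplus\cO^q$ for some $p,q$.
\end{corollary}

\begin{proof}
If two images meet, they share a $B_H$-fixed point $[e]$, and the two
curves with direction $[e]$ are $B_H$-stable. If such a curve is not
central, then $e$ has non-zero weight, and $\fh$ and $e$ generate the Lie
algebra of an associated overgroup. So $e$ determines the component.

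If $e$ has weight zero, both components are central. By \cite{CFH}, each
consists of the lines in a projective space which is the closure of a
subtorus, and whose fan is a subfan of that of $\overline{N^0\cdot x}$. The
supports of the two subfans meet in a non-zero linear subspace that is a
union of cones of both. The fan of a projective space has no proper
subspace of this kind, so the two components coincide.

The kernel of $d\tau_\phi$ is $H^0(\phi^*T_X(-2))/H^0(T_{\bP^1}(-2))$. Its
vanishing gives the splitting type, and shows that $\phi$ is an immersion.
A $B_H$-fixed member is moreover injective: it is a line, or an orbit of
$\bG_a$ completed by a point of $\partial X$. By Borel's fixed point
theorem, all members are closed immersions.
\end{proof}

Since its curves are smooth, $\cK_x$ is the disjoint union of the minimal
components of $\cK$. So Theorem \ref{thm:A} follows from Theorem
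\ref{thm:main} and Corollary \ref{cor:emb}.

For Theorem \ref{thm:B}, we use the list of simple spherical modules
\cite{Kac}. Their closed projective orbits are linear spaces, quadrics, and
the varieties
\[ \bP^a\times\bP^b,\quad v_2(\bP^a),\quad\Gr(2,a),\quad D_5/P_5,\quad
E_6/P_1. \]
These are the VMRT of the irreducible compact Hermitian symmetric spaces,
and they include the varieties \eqref{eq:scorza}. So Theorem \ref{thm:main}
gives the stated list, and shows that $\cM$ is homogeneous when $k\geq1$.
For $k=0$, the variety of lines through a point is homogeneous whenever the
flag variety is attached to a long root of its automorphism group
\cite{LM}. This leaves the stated exceptions.

\section{Families on wonderful and spherical varieties}

In this section, $G$ is reductive and $G/H$ is spherical with $N/H$ finite.
This holds for the open orbit of a wonderful variety.

\subsection{Colors and minimal overgroups}

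Let $\Delta$ be the set of colors of $G/H^0$ and $\cV$ its valuation cone,
which is strictly convex \cite{BP}. Let $\rho$ be the natural map from
$\Delta$ to the vector space spanned by $\cV$. We need two known results.
\begin{enumerate}
\item[(K)] The overgroups correspond, preserving inclusions, to the
\emph{colored subspaces}. These are the pairs $(R,\Delta')$ with
$\Delta'\subset\Delta$, where $R$ is a subspace generated as a cone by
$\rho(\Delta')$ and some elements of $\cV$. The set $\Delta'=\Delta(G')$
attached to $G'$ consists of the colors that dominate $G/G'$. See
\cite[Theorem 4.4]{Kn}.
\item[(L)] The permutations of $\Delta$ induced by $N$ are exactly those
which preserve $\rho$ and the stabilizers of the colors in $G$. This is due
to Losev \cite{Lo}; see also the appendix to \cite{Bo}.
\end{enumerate}
Recall also that the colors of a toroidal variety are base point free.

\begin{lemma}\label{lem:colors}
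Let $G'$ be a minimal overgroup, and let $C$ be a curve through $x$ in the
closure of $G'/H^0$ in a smooth projective toroidal embedding of $G/H^0$.
Then $\Delta(G')=\{D\in\Delta\mid D\cdot C>0\}$, and $\rho(\Delta(G'))$
spans the subspace attached to $G'$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Delta_C$. A color pulled back from $G/G'$
has degree zero on $C$, so $\Delta_C\subset\Delta(G')$. Intersecting $C$
with the divisors of the Borel eigenfunctions gives
\[ \sum_{D\in\Delta}(D\cdot C)\rho(D)+\sum_i(X_i\cdot C)v_i=0, \]
where $v_i\in\cV$ are the boundary valuations. As $\cV$ is strictly convex
and $C$ is not numerically trivial, $\Delta_C$ is non-empty. The relation
also shows that $\Delta_C$ and the span of $\rho(\Delta_C)$ form a colored
subspace. We conclude by (K) and the minimality of $G'$.
\end{proof}

\subsection{The number of families}

\begin{theorem}\label{thm:count}
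Let $X$ be a smooth projective toroidal embedding of $G/H$. Taking
associated overgroups gives a bijection from the families of minimal
rational curves on $X$ to the $H$-conjugacy classes of minimal overgroups.
\end{theorem}

\begin{proof}
There is no central component, since $N^0=H^0$. A minimal component has a
single associated overgroup, unless $\cM^\infty$ consists of two points.
These are then exchanged by the stabilizer $I$ of $\cM$. Indeed, otherwise
$I$ normalizes the overgroup $G'$ of the first curve. By Lemma
\ref{lem:confine}, the second curve lifts to a map $\bA^1\to G''/H^0$,
hence to $G'/H^0\simeq\bA^1$, so the two curves coincide. Thus our map is
well defined. It is injective because an associated overgroup determines
its component.

For surjectivity, let $G'$ be a minimal overgroup. Take a rational curve
through $x$ in $\overline{G'\cdot x}$. Degenerating it with $x$ fixed as
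long as possible, we find that it is numerically equivalent to $C_1+Z$,
where $Z$ is effective and $C_1$ lies in a minimal component. We may take
$C_1\subset\overline{G_1\cdot x}$ for an associated overgroup $G_1$.

The colors of $X$ are nef, so those of positive degree on $C_1$ have
positive degree on the original curve. Pull them back to a smooth toroidal
embedding of $G/H^0$ dominating $X$. Lemma \ref{lem:colors} then shows that
each element of $\Delta(G_1)$ is $H$-conjugate to an element of
$\Delta(G')$. Moreover, $\Delta(G_1)$ does not contain two conjugate
colors, as removing one of them would give a smaller non-trivial colored
subspace. By (L), some element of $N$ sends $\Delta(G_1)$ into
$\Delta(G')$. By (K) and Lemma \ref{lem:colors}, an $N$-conjugate of $G_1$
is contained in $G'$, hence equal to it.

Finally, $N$ fixes $\cV$ pointwise, so its conjugation action on $G/H$
extends to the toroidal variety $X$. This action permutes the minimal
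components. So $G'$ is an associated overgroup too.
\end{proof}

\begin{corollary}\label{cor:bound}
On any smooth projective embedding $X$ of $G/H$, toroidal or not, the
number of families of minimal rational curves is at most the number of
$H$-conjugacy classes of minimal overgroups.
\end{corollary}

\begin{proof}
Choose a smooth projective toroidal embedding $X'$ dominating $X$, and an
ample divisor on $X'$. Given a family $\cK$ on $X$, choose $C\in\cK_x$
whose strict transform $C'$ has the least degree. Since $\cK_x$ is
projective, any limit of deformations of $C'$ through $x$ contains the
strict transform of a member of $\cK_x$. By the choice of $C$, it equals
that strict transform. So $C'$ is a minimal rational curve on $X'$, and its
family determines $\cK$. Theorem \ref{thm:count} now gives the bound.
\end{proof}

\end{document}
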